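\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem{proalpha}[teoalpha]{Proposition}
\newtheorem{quealpha}[teoalpha]{Question}
\theoremstyle{definition}
\newtheorem{dfnalpha}[teoalpha]{Definition}
\newtheorem{exa}[teo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
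\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{ch}

\title{On Mazur's question for varieties with an abelian degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety over a perfect field of characteristic $p>0$ which has a semistable degeneration whose strata have abelian motives. We show that the deepest step of the coniveau filtration on each odd $\ell$-adic cohomology group of $X$ is the rational Tate module of an abelian variety. The abelian variety and the correspondence giving the identification do not depend on $\ell\ne p$, and the identification is integral for almost all $\ell$. If $X$ itself has an abelian motive, the prime $p$ can be included, and Murre's algebraic representative for codimension-$2$ cycles is bijective on torsion. We also show that this bijectivity can fail over an imperfect field. The essential input is the recent proof of the Tate and standard conjectures for abelian varieties over finite fields. For arbitrary $X$ the questions remain open.
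\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Mazur's question in positive characteristic}

Let $X$ be a smooth projective variety over a perfect field $K$ with algebraic closure $k$. In characteristic zero, the part of $H^{2n-1}(X_k)$ supported in codimension $n-1$ is the homology of an abelian variety, the algebraic intermediate Jacobian. Following Mazur \cite{Mazur}, Achter, Casalaina-Martin and Vial ask whether such an abelian variety exists in every characteristic.

\begin{quealpha}[Mazur's question, {\cite[Questions A, B and G]{ACMV}}]\label{Q:Mazur}
Fix $n\ge 1$.
\begin{enumerate}
\item Is there an abelian variety $A/K$ with isomorphisms of Galois modules
\begin{equation}\label{E:Q}
V_lA\xrightarrow{\ \simeq\ }\N^{n-1}H^{2n-1}(X_k,\Q_l(n))
\end{equation}
for all primes $l\neq\operatorname{char}(K)$?
\item Can one obtain \eqref{E:Q}, for all primes $l$, from a single cycle in $\CH^n(A\times_KX)$?
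\item Can one arrange that for almost all $l$ there is an isomorphism of Galois modules
\begin{equation}\label{E:Z}
T_lA\xrightarrow{\ \simeq\ }\widetilde{\N}{}^{n-1}H^{2n-1}(X_k,\Z_l(n))_\tau\ ?
\end{equation}
\end{enumerate}
\end{quealpha}

Here $\N^\bullet$ is the geometric coniveau filtration, $\widetilde\N{}^\bullet$ is the correspondence niveau filtration, and $\tau$ denotes the quotient by torsion. For $n=2$ there is a natural candidate for $A$. Murre \cite{Murre} (see also \cite{Kahn21}) constructed a universal regular homomorphism
\[
\phi^2_X:\A^2(X_k)\longrightarrow\Ab^2_X(k)
\]
on the group of algebraically trivial cycle classes. The main theorems of \cite{ACMV} relating $\Ab^2_X$ to cohomology are conditional on the following property.

\begin{dfnalpha}[Standard assumption, {\cite[Definition F]{ACMV}}]\label{D:SA}
The variety $X$ satisfies the \emph{standard assumption at $l$} if $\phi^2_X$ is bijective on $l$-primary torsion.
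\end{dfnalpha}

In characteristic zero, Question~\ref{Q:Mazur} is answered by the construction of \cite{ACMV20}, and the standard assumption is a theorem of Murre. From now on $\operatorname{char}(K)=p>0$. In this case \cite[Prop.~6.1]{ACMV} answers parts (1) and (2) when $2n-1\le\dim X$ and the whole of $H^{2n-1}$ has coniveau $n-1$. The standard assumption is proved in \cite[Prop.~3.8]{ACMV} when the zero-cycles of $X$ are supported on a curve, and at almost all primes when they are supported on a surface. In all these cases the coniveau piece is the full cohomology group.

We do not settle Question~\ref{Q:Mazur} or the standard assumption for arbitrary $X$. We treat a class of varieties for which the coniveau piece may be a proper subspace. Our results rest on the Tate and standard conjectures for abelian varieties over finite fields. Milne \cite{Milne99,Milne02} deduced these from the Hodge conjecture for CM abelian varieties, and the latter was recently proved in the preprint \cite{OpenAI}; see \cite{Milne26} for an account.

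\subsection{Varieties with an abelian degeneration}

A smooth projective variety over an algebraically closed field \emph{has an abelian motive} if its Chow motive with rational coefficients is a direct summand of a finite sum of Tate twists of motives of abelian varieties. Curves, abelian varieties, Fermat hypersurfaces \cite{SK} and their products are examples. The \emph{strata} of a strictly semistable scheme over a discrete valuation ring are the nonempty intersections of irreducible components of its geometric special fiber.

\begin{dfnalpha}[Abelian degeneration]\label{D:deg}
The variety $X$ \emph{has an abelian degeneration} if there are a model $X_0$ of $X_k$ over a finitely generated subfield $K_0\subset k$ and an embedding $K_0\hookrightarrow L=\F_q((t))$ with the following property: $(X_0)_L$ has a projective strictly semistable model over $\F_q[[t]]$ all of whose strata have abelian motives.
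\end{dfnalpha}

No condition is imposed on the motive of $X$ itself. For instance, the generic member of an irreducible family of smooth hypersurfaces has an abelian degeneration as soon as the family contains a Fermat hypersurface; see Example~\ref{Ex:deg}.

\begin{teoalpha}[Modeling cohomology via correspondences]\label{T:main}
Let $X$ be a smooth projective variety over a perfect field $K$ of characteristic $p$, and assume that $X$ has an abelian degeneration. For every $n\geq 1$ there are an abelian variety $A/K$ and a cycle $Z\in\CH^n(A\times_KX)$ such that $Z_*$ gives an isomorphism \eqref{E:Q} for every $l\ne p$ and an isomorphism \eqref{E:Z} for almost all $l$.

If $X_k$ has an abelian motive, then $Z_*$ also gives an isomorphism \eqref{E:Q} for $l=p$.
\end{teoalpha}

A family of cycles parameterized by a curve $C$ induces a map from $V_\ell J_C$ to the cohomology of $X$. The difficulty is to show that its kernel comes from an abelian subvariety of $J_C$ that is independent of $\ell$. We do this by detecting cycle classes on $C\times X$ in the weight spectral sequence (Proposition~\ref{P:rational}). The use of algebraic correspondences on this spectral sequence to compare different primes is due to T.~Saito \cite{Saito03}. Ito \cite{Ito} used properties of cycles on the strata in a related way for Drinfeld-uniformized varieties.

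\subsection{The standard assumption}

For algebraic representatives we need a hypothesis on $X$ itself; we do not know whether an abelian degeneration suffices.

\begin{teoalpha}[The standard assumption]\label{T:SA}
Let $X$ be a smooth projective variety over a perfect field $K$ of characteristic $p$. Let $f:Y\to X_k$ be a morphism, where $Y$ is smooth and projective and each component of $Y$ either has an abelian motive or has dimension at most $2$. Assume that $f_*:\CH_0(Y_\Omega)\otimes\Q\to\CH_0(X_\Omega)\otimes\Q$ is surjective for every algebraically closed field $\Omega\supset k$.

Then $X$ satisfies the standard assumption at every prime, including $p$.
\end{teoalpha}

This applies to all abelian varieties, products of curves, Fermat hypersurfaces and geometrically uniruled threefolds. For these varieties \cite[Cor.~E, Thm.~H and Cor.~I]{ACMV} therefore hold unconditionally, and one may take $A=\Ab^2_X$ in parts (1) and (3) of Question~\ref{Q:Mazur} for $n=2$. Over the algebraic closure of a finite field the same argument works in every codimension.

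\begin{teoalpha}[Algebraic representatives over $\overline\F_p$]\label{T:finite}
Let $X$ be a smooth projective variety over $\overline\F_p$ with an abelian motive. For every $n\geq 1$ there is a universal regular homomorphism
$\phi^n_X:\A^n(X)\to\Ab^n_X(\overline\F_p)$. It is an isomorphism, and $\Ab^n_X$ is isogenous to the abelian variety $A$ of Theorem~\ref{T:main}.
\end{teoalpha}

Finally, the standard assumption is formulated in \cite{ACMV} over an arbitrary field, with $k$ replaced by a separable closure, and the authors report that they know of no counterexample. In that generality there is one.

\begin{proalpha}[Imperfect fields]\label{P:imperfect}
For every prime $p$ there is a smooth projective surface over an imperfect separably closed field of characteristic $p$ that does not satisfy the standard assumption at $p$.
\end{proalpha}

Theorem~\ref{T:main} is proved in \S\ref{S:model}, Theorems~\ref{T:SA} and~\ref{T:finite} in \S\ref{S:SA}, and Proposition~\ref{P:imperfect} in \S\ref{S:imperfect}.

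\subsection{Notation and conventions}\label{S:not}

The letter $l$ denotes any prime, and $\ell$ denotes a prime different from $p$. We write $\F=\overline\F_p$. Cohomology with coefficients in $\Z_p(n)$ or $\Q_p(n)$ is logarithmic de Rham--Witt cohomology, as in \cite{ACMV}.

A \emph{curve} is smooth and projective of pure dimension one, and may be disconnected. Its Jacobian is written $J_C$, and $T_lJ_C$ is identified with $H^1(C,\Z_l(1))$. Once $X$ and $n$ are fixed, a \emph{family} is a pair $(C,\Gamma)$ consisting of a curve $C/k$ and a class $\Gamma\in\CH^n(C\times X_k)$. It induces homomorphisms
\[
w_\Gamma:J_C(k)\longrightarrow\A^n(X_k),\qquad
\Gamma_l:T_lJ_C\longrightarrow H_l:=H^{2n-1}(X_k,\Z_l(n))_\tau .
\]
The group $\A^n(X_k)$ is the union of the images of the maps $w_\Gamma$. We denote the targets of \eqref{E:Q} and \eqref{E:Z} by $N_l$ and $\widetilde N_l$. By \cite[\S1]{ACMV},
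\begin{equation}\label{E:N}
N_l=\sum_{(C,\Gamma)}\Gamma_l(V_lJ_C),\qquad
\widetilde N_\ell=\sum_{(C,\Gamma)}\Gamma_\ell(T_\ell J_C).
\end{equation}
Families can be added by disjoint union. Each family is contained in one defined over $K$: choose a model over a finite extension of $K$ and regard it as a $K$-scheme.

Choose a base point on each component of $C$. Then each $u\in\End(J_C)$ is induced by a unique class in $\CH^1(C\times C)$ that is trivial along the base points in both factors. We write $\Gamma u\in\CH^n(C\times X_k)$ for its composite with $\Gamma$. This class is additive in $u$. It acts as $\Gamma_l\circ u$ on $H^1(C)$, and as zero on $H^0(C)$ and $H^2(C)$.

\section{Cycles on varieties with an abelian motive}\label{S:abelian}

In this section we state the results on abelian varieties that will be used. Let $\mathcal M$ be the full subcategory of Chow motives over $\F$, with rational coefficients, consisting of the direct summands of finite sums of Tate twists of motives of abelian varieties.

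\begin{teo}[\cite{OpenAI}, \cite{Milne99,Milne02}, \cite{Kahn03}]\label{T:input}\
\begin{enumerate}
\item On a smooth projective variety over $\F$ with an abelian motive, every numerically trivial cycle class is torsion in the Chow group. The category $\mathcal M$ is abelian and semisimple.
\item On a smooth projective variety over $k$ with an abelian motive, every numerically trivial cycle has class zero in cohomology with $\Q_\ell$-coefficients, for all $\ell\ne p$.
\end{enumerate}
\end{teo}

We indicate how these statements are assembled. The Hodge conjecture for CM abelian varieties \cite{OpenAI} implies the Tate conjecture for abelian varieties over finite fields \cite{Milne99}, and the standard conjecture of Hodge type for all abelian varieties \cite{Milne02}; see \cite[Thms.~3.1 and 3.6]{Milne26}. The first gives (1), by \cite[Thm.~1.10]{Kahn03} and Jannsen's semisimplicity theorem \cite{Jannsen}. The second gives (2), because abelian varieties satisfy the standard conjecture of Lefschetz type \cite{Kleiman}. Both statements pass to direct summands of motives.

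\begin{lem}\label{L:crys}
Theorem~\ref{T:input}(2) also holds for rational crystalline cohomology.
\end{lem}

\begin{proof}
It is enough to treat a numerically trivial class $\gamma\in\CH^r(B)\otimes\Q$ on an abelian variety $B/k$. Spread $(B,\gamma)$ out to an abelian scheme $\pi:\mathcal B\to S$ and a class $\mathcal G\in\CH^r(\mathcal B)\otimes\Q$, where $S$ is smooth and connected over $\F$. Let $s\in S(\F)$. By Theorem~\ref{T:input}(2) and smooth proper base change, $\mathcal G_s$ is $\ell$-adically trivial, hence numerically trivial. Thus $\mathcal G_s=0$ by Theorem~\ref{T:input}(1).

Now extend scalars to $k$. The crystal $R^{2r}\pi_{\mathrm{cris},*}\mathcal O$ on $S_k$ is locally free and commutes with base change \cite[\S2.5]{BBM}. The class of $\mathcal G$ is a global section of the associated isocrystal, and it vanishes at $s$. Since $S_k$ is smooth and connected, this section is zero. Its value at the tautological point of $S(k)$ is the class of $\gamma$.
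\end{proof}

The groups $H^i(-,\Q_p(r))$ embed in rational crystalline cohomology compatibly with correspondences \cite{Gros}. Hence a numerically trivial correspondence between varieties with abelian motives acts as zero on $\Q_l$-cohomology for every prime $l$.

\section{Cycle classes and abelian degenerations}\label{S:deg}

Throughout this section $L$ is a local field of characteristic $p$, with ring of integers $\mathcal O_L$. We call a projective strictly semistable $\mathcal O_L$-scheme \emph{good} if its strata have abelian motives.

\subsection{Good models}

\begin{exa}\label{Ex:deg}
Let $\mathcal X\to S$ be smooth and projective, with $S$ integral and of finite type over $\F_p$. Suppose that the geometric fiber over some closed point $s$ has an abelian motive. Then the geometric generic fiber has an abelian degeneration.

Indeed, after an alteration we may assume that $S$ is smooth. The completed local ring at $s$ is then $\F_q[[x_1,\dots,x_m]]$, where the $x_i$ are local parameters on $S$. Send the $x_i$ to algebraically independent elements of $t\F_q[[t]]$. The resulting morphism $\Spec\F_q[[t]]\to S$ takes the closed point to $s$ and the generic point to the generic point, and the pull-back of $\mathcal X$ is good.

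In particular, if $X_k$ has an abelian motive, then $X$ has an abelian degeneration: spread out $X_k$, the abelian varieties and the correspondences between them.
\end{exa}

\begin{lem}\label{L:product}
Let $X/L$ have a good model, and let $C$ be a curve over a finite extension of $L$. Then $C\times X$ has a good model over a further finite extension.
\end{lem}

\begin{proof}
Let $\mathcal X$ be the good model. Choose a finite extension $L'/L$ over which $C$ has a projective strictly semistable model $\mathcal C$. Apply the toroidal resolutions of \cite[Lemmas 1.11 and 1.9]{Saito03}, first to $\mathcal X\otimes\mathcal O_{L'}$ and then to the product of the result with $\mathcal C$; see also \cite{Hartl}. This gives a projective strictly semistable model $\mathcal Y$ of $C\times X$. We show that it is good.

By an \emph{open stratum} we mean a stratum with all smaller strata removed. The resolutions are given by subdivisions of cones. Hence every open stratum of $\mathcal Y$ is obtained from a product of open strata of $\mathcal C$ and $\mathcal X$ by a finite sequence of $\mathbb G_m$-torsors.

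Let $\mathcal D$ be the thick subcategory of $\mathrm{DM}_{\mathrm{gm}}(\F,\Q)$ generated by $\mathcal M$. It is stable under tensor products. We use motives with compact support $M^c$ and their localization triangles \cite{Kelly}. By localization and induction on dimension, the open strata of $\mathcal C$ and $\mathcal X$ have $M^c$ in $\mathcal D$, and so do their products. A $\mathbb G_m$-torsor is the complement of the zero section in a line bundle, so the open strata of $\mathcal Y$ have the same property. By localization again, the motives of the strata of $\mathcal Y$ lie in $\mathcal D$.

The Chow weight structure restricts to a weight structure on $\mathcal D$ with heart $\mathcal M$ \cite[Thm.~4.3.2 and Prop.~5.2.2]{Bondarko}. The strata of $\mathcal Y$ are smooth and projective, so their motives have weight zero and therefore belong to $\mathcal M$.
\end{proof}

\subsection{Relations among cycle classes}

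\begin{pro}\label{P:rational}
Let $Y/L$ have a good model, and let $\gamma_1,\dots,\gamma_m\in\CH^r(Y)$.
\begin{enumerate}
\item There is a subspace $I\subset\Q^m$ such that, for every $\ell\ne p$, the space of linear relations among the classes $\cl(\gamma_i)\in H^{2r}(Y_{\bar L},\Q_\ell(r))$ is $I\otimes\Q_\ell$.
\item If $I=0$, then for almost all $\ell$ the classes $\cl(\gamma_i)$ are linearly independent in the $\F_\ell$-vector space $H^{2r}(Y_{\bar L},\Z_\ell(r))/\ell$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\mathcal Y$ be a good model, and let $Y^{(a)}$ be the disjoint union of the $(a+1)$-fold intersections of components of $\mathcal Y_\F$. For $\Lambda=\Z_\ell$ or $\Q_\ell$ there is a Galois-equivariant weight spectral sequence (\cite{RZ}, \cite[\S2.2]{Saito03})
\begin{equation}\label{E:ss}
E_1^{a,b}=\bigoplus_{j\ge\max(0,-a)}H^{b-2j}\bigl(Y^{(a+2j)},\Lambda(r-j)\bigr)\ \Longrightarrow\ H^{a+b}(Y_{\bar L},\Lambda(r)).
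\end{equation}
The differential $d_1$ is a signed sum of restriction and Gysin maps. With rational coefficients $E_1^{a,b}$ is pure of weight $b-2r$, so the differentials $d_2,d_3,\dots$ vanish rationally.

Let $W_{-1}\subset W_0\subset H^{2r}(Y_{\bar L},\Lambda(r))$ be the steps of the induced filtration with $W_0/W_{-1}=E_\infty^{0,2r}$. The specialization map from $H^{2r}(\mathcal Y_\F,\Lambda(r))$ takes values in $W_0$. The image of a class in $E_\infty^{0,2r}$ is represented by its restriction to $Y^{(0)}$, placed in the summand $j=0$ of $E_1^{0,2r}$.

Since the strata have abelian motives, restriction and Gysin maps define a complex in $\mathcal M$,
\[
\cdots\longrightarrow E^{-1}\xrightarrow{\ d\ }E^0\xrightarrow{\ d\ }E^1\longrightarrow\cdots,\qquad
E^a=\bigoplus_{j\ge\max(0,-a)}h(Y^{(a+2j)})(r-j).
\]
It does not depend on $\ell$, and its $\ell$-adic realization is the $E_1$-page of \eqref{E:ss}. Let $M$ be the cokernel of $d:E^{-1}\to E^0$, which exists by Theorem~\ref{T:input}(1).

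As $\mathcal Y$ is regular, $K_0(\mathcal Y)\to K_0(Y)$ is surjective. Choose $\xi_i\in K_0(\mathcal Y)\otimes\Q$ with $\ch_r(\xi_i|_Y)=\gamma_i$. The cycle $\ch_r(\xi_i|_{Y^{(0)}})$ is a morphism $\rho_i:\one\to E^0$. By the above, $\cl(\gamma_i)$ lies in $W_0$, and its image in $E^{0,2r}_\infty$ is represented by the realization of $\rho_i$. Let $\bar\rho_i$ be the image of $\rho_i$ in $\Hom(\one,M)$, and let $I\subset\Q^m$ be the space of relations among the $\bar\rho_i$.

Suppose that $(a_i)\in I$. Then $\sum a_i\rho_i$ factors through the image of $d$, so the class $\sum a_i\cl(\gamma_i)$ lies in $W_{-1}$. This class is fixed by a lift of Frobenius, while $W_{-1}$ has negative weights. Hence it is zero.

Conversely, renumber so that $\bar\rho_1,\dots,\bar\rho_s$ form a basis of the span of the $\bar\rho_i$. Since $\mathcal M$ is semisimple and $\End(\one)=\Q$, there are morphisms $\delta_1,\dots,\delta_s:E^0\to\one$ with
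\begin{equation}\label{E:dual}
\delta_j\circ d=0,\qquad \delta_j\circ\rho_j=1,\qquad \delta_j\circ\rho_i=0\quad(i\ne j,\ i\le s).
\end{equation}
Their realizations induce linear forms on $E_2^{0,2r}=W_0/W_{-1}$ that are dual to $\cl(\gamma_1),\dots,\cl(\gamma_s)$. These $s$ classes are therefore independent over $\Q_\ell$. This proves (1).

For (2) we have $s=m$. By semisimplicity there are morphisms $e:E^{a+1}\to E^a$ with $d\circ e\circ d=d$. Discard the primes dividing $r!$ or the denominators of the $\xi_i$. Discard also finitely many further primes, so that the $\rho_i$, the $\delta_j$ and the $e$ are defined, and all the identities above hold, in Chow groups with $\Z_{(\ell)}$-coefficients. By \cite{Gabber} we may also assume that the strata have torsion-free $\Z_\ell$-cohomology.

Take $\Lambda=\Z_\ell$. The $E_1$-page is torsion-free, and the image of $d_1$ is a direct summand of it, so the $E_2$-page is torsion-free. Hence \eqref{E:ss} degenerates at $E_2$, and $W_0$ is a direct summand of $H^{2r}(Y_{\bar L},\Z_\ell(r))$. By \eqref{E:dual}, the $\delta_j$ give linear forms $W_0\to\Z_\ell$ dual to the classes $\cl(\gamma_i)$. These classes are thus independent modulo $\ell$.
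\end{proof}

\section{Modeling cohomology via correspondences}\label{S:model}

\subsection{The kernel of a family of cycles}

We use the following theorems of Tate, Zarhin and Mori; see \cite{MB} and \cite{Zarhin}, which include characteristic $2$. Let $J$ be an abelian variety over a finitely generated field $K_1$ of characteristic $p$, with absolute Galois group $G$.
\begin{enumerate}
\item[(Z1)] For every $\ell$, the $G$-module $V_\ell J$ is semisimple and $\End_G(V_\ell J)=\End(J)\otimes\Q_\ell$.
\item[(Z2)] For almost all $\ell$, the $G$-module $J[\ell]$ is semisimple and $\End_G(J[\ell])=\End(J)/\ell$.
\end{enumerate}

\begin{pro}\label{P:kernel}
Assume that $X$ has an abelian degeneration, and let $(C,\Gamma)$ be a family. There is a unique abelian subvariety $B_\Gamma\subset J_C$ such that $\ker\Gamma_\ell=T_\ell B_\Gamma$ for all $\ell\ne p$. For almost all $\ell$, the image of $\Gamma_\ell$ is a direct summand of $H_\ell$.
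\end{pro}

\begin{proof}
Let $K_0\hookrightarrow L$ be as in Definition~\ref{D:deg}, and put $R=\End(J_C)$. Choose a finitely generated field $K_1$ with $K_0\subset K_1\subset k$ over which $C$, its base points, $\Gamma$ and all elements of $R$ are defined. The field $L$ has infinite transcendence degree over $K_0$. So the embedding of $K_0$ extends to an embedding of $K_1$ in a finite extension of $L$. By Lemma~\ref{L:product}, Proposition~\ref{P:rational} then applies to the cycles $\Gamma u$ on $C\times X$, for $u\in R$.

Under the K\"unneth decomposition, the class of $\Gamma u$ corresponds to the map $\Gamma_\ell\circ u$. Proposition~\ref{P:rational}(1), applied to a basis of $R$, shows that
\[
\mathfrak a=\{u\in R:\Gamma_\ell\circ u=0\}
\]
is independent of $\ell$, and that
\begin{equation}\label{E:aQ}
\{u\in R\otimes\Q_\ell:\Gamma_\ell\circ u=0\}=\mathfrak a\otimes\Q_\ell .
\end{equation}
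The group $R/\mathfrak a$ is free. Proposition~\ref{P:rational}(2), applied to lifts of a basis of it, shows that for almost all $\ell$
\begin{equation}\label{E:aF}
\{u\in R:\Gamma_\ell\circ u\equiv0\bmod\ell\}=\mathfrak a+\ell R .
\end{equation}

Set $B_\Gamma=\sum_{u\in\mathfrak a}u(J_C)$. Clearly $\Gamma_\ell$ kills $V_\ell B_\Gamma$. The kernel of $\Gamma_\ell$ on $V_\ell J_C$ is stable under the Galois group of $K_1$. By (Z1) it is the image of some $u\in R\otimes\Q_\ell$, and $u\in\mathfrak a\otimes\Q_\ell$ by \eqref{E:aQ}. This kernel is therefore $V_\ell B_\Gamma$. As $T_\ell B_\Gamma$ is saturated in $T_\ell J_C$, we obtain $\ker\Gamma_\ell=T_\ell B_\Gamma$. Uniqueness is clear.

In the same way, (Z2) and \eqref{E:aF} show that for almost all $\ell$ the kernel of $J_C[\ell]\to H_\ell/\ell$ is the image of an element of $\mathfrak a$. It is thus contained in $B_\Gamma[\ell]$. Hence $T_\ell(J_C/B_\Gamma)\to H_\ell$ is injective modulo $\ell$, and its image is a direct summand.
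\end{proof}

\subsection{Incidence and the prime $p$}

We may assume that $X$ has pure dimension $d$. For a family $(C,\Gamma)$ and a class $\Delta\in\CH^{d+1-n}(X_k\times C)$, the map
\[
\Delta_*:\A^n(X_k)\longrightarrow\A^1(C)=J_C(k)
\]
is a regular homomorphism. Its composite with $w_\Gamma$ is an endomorphism $\Delta\Gamma$ of $J_C$. These are the incidence homomorphisms studied by H.~Saito \cite{Saito79}. The next argument is the usual way to compare incidence with cohomology when numerical and homological equivalence agree; compare \cite{MurreInc} in characteristic zero.

\begin{pro}\label{P:incidence}
Assume that $X_k$ has an abelian motive, and let $(C,\Gamma)$ be a family.
\begin{enumerate}
\item $B_\Gamma$ is the largest abelian subvariety of $J_C$ killed by all the endomorphisms $\Delta\Gamma$.
\item For every prime $l$, including $p$, we have
$\ker\Gamma_l=T_lB_\Gamma=\bigcap_\Delta\ker T_l(\Delta\Gamma)$.
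\item If $k=\F$, then $w_\Gamma$ kills $B_\Gamma(k)$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $B$ be the subvariety described in (1). It is the reduced identity component of the intersection of the kernels of finitely many $\Delta\Gamma$. For every $l$ we therefore have
\[
\ker\Gamma_l\subset\bigcap_\Delta\ker T_l(\Delta\Gamma)=T_lB .
\]
Choose $u\in\End(J_C)$ with image $B$. For every $\Delta$, the correspondence $\Delta\circ\Gamma u$ acts as zero on the cohomology of $C$. By the Lefschetz trace formula, the intersection number of $\Gamma u$ with the transpose of $\Delta$ is zero. Thus $\Gamma u$ is numerically trivial.

The variety $C\times X_k$ has an abelian motive. By Theorem~\ref{T:input}(2) and Lemma~\ref{L:crys}, $\Gamma_l\circ u=0$ for every $l$. It follows that $\ker\Gamma_l=T_lB$, and hence that $B=B_\Gamma$. This proves (1) and (2).

If $k=\F$, then $\Gamma u$ is torsion by Theorem~\ref{T:input}(1). So $w_\Gamma(B(k))$ is killed by a nonzero integer. It is also divisible, and hence zero.
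\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For any family, $2\dim(J_C/B_\Gamma)$ is the rank of $\Gamma_\ell$, so it is bounded by a Betti number of $X$. Choose a family $(C,\Gamma)$ for which this dimension is maximal. After enlarging the family, we may assume that it is defined over $K$.

By uniqueness, $B_\Gamma$ is stable under $\Gal(k/K)$, and so it is defined over $K$. Let $A\subset J_C$ be a complementary abelian subvariety over $K$. For any family $(C',\Gamma')$ containing $(C,\Gamma)$, the map $\Gamma'_\ell$ is injective on $V_\ell A$. By maximality,
\begin{equation}\label{E:isog}
A_k\longrightarrow J_{C'}/B_{\Gamma'}\quad\text{is an isogeny.}
\end{equation}
By \eqref{E:N} and Proposition~\ref{P:kernel}, $\Gamma_\ell$ therefore maps $V_\ell A$ isomorphically onto $N_\ell$ for every $\ell\ne p$. If $X_k$ has an abelian motive, Proposition~\ref{P:incidence}(2) gives the same conclusion at $p$.

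For almost all $\ell$ we have $T_\ell A\simeq T_\ell(J_C/B_\Gamma)$, so that $\Gamma_\ell(T_\ell A)$ is a direct summand of $H_\ell$. It is contained in $\widetilde N_\ell$ and has the same rank. Hence it equals $\widetilde N_\ell$.

It remains to produce $Z$. A Poincar\'e divisor on $J_C\times C$ exists over a finite extension $K'/K$. Its push-forward $P\in\CH^1(J_C\times_KC)$ induces, up to sign, multiplication by $[K':K]$ from $T_lJ_C$ to $H^1(C_k,\Z_l(1))=T_lJ_C$. The cycle $Z=\Gamma\circ P|_{A\times C}$ has all the required properties. The maps it induces are Galois-equivariant because $Z$ is defined over $K$.
\end{proof}

\section{Algebraic representatives and the standard assumption}\label{S:SA}

In this section all varieties are defined over $k$. Recall that a homomorphism $\phi:\A^n(X)\to J(k)$ to an abelian variety is \emph{regular} if, for every smooth connected pointed variety $(T,t_0)$ and every $W\in\CH^n(T\times X)$, the map $t\mapsto\phi(W_t-W_{t_0})$ is a morphism. A universal regular homomorphism exists if and only if the dimensions of the targets of surjective regular homomorphisms are bounded (\cite{Saito79}, \cite[Prop.~2.1]{Murre}). When it exists it is surjective, and it is surjective on $l$-primary torsion for every $l$ \cite[Lemma~3.6]{ACMV}.

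\subsection{Divisibility of the kernel}

The following lemma is a form of the lifting property of Achter, Casalaina-Martin and Vial \cite{ACMV22}. We include a proof that covers the prime $p$.

\begin{lem}\label{L:div}
The kernel of a universal regular homomorphism $\phi:\A^n(X)\to J(k)$ is divisible.
\end{lem}

\begin{proof}
Otherwise there is a surjection $\ker\phi\to\Z/l$ for some prime $l$. Pushing out along it gives a quotient $\phi':\A^n(X)\to E$ and an extension
\[
0\longrightarrow\Z/l\longrightarrow E\longrightarrow J(k)\longrightarrow0 .
\]
The group $E$ is divisible because $\A^n(X)$ is, so this extension does not split.

As $J(k)$ is divisible, multiplication by $l$ gives $\Ext(J(k),\Z/l)\simeq\Hom(J(k)[l],\Z/l)$. Let $\chi\ne0$ be the character corresponding to $E$. Let $J'$ be the quotient of $J$ by the subgroup scheme of $J[l]$ generated by its identity component and $\ker\chi$. Multiplication by $l$ induces an \'etale isogeny $J'\to J$ of degree $l$, and $E\simeq J'(k)$ as extensions of $J(k)$. We claim that $\phi':\A^n(X)\to J'(k)$ is regular.

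First let $(C,\Gamma)$ be a family. The homomorphism $\phi'\circ w_\Gamma$ splits the extension $J_C\times_JJ'\to J_C$ on $k$-points. The group of $k$-points of $J_C\times_JJ'$ is then not divisible, so this algebraic group is disconnected. Its identity component thus maps isomorphically to $J_C$, and gives an algebraic lift $J_C\to J'$. This lift differs from $\phi'\circ w_\Gamma$ by a homomorphism $J_C(k)\to\Z/l$, which is zero.

Now let $(T,t_0)$ and $W$ be arbitrary. The map $t\mapsto\phi'(W_t-W_{t_0})$ is a set-theoretic section of the $\Z/l$-torsor $T\times_JJ'\to T$. By the previous paragraph it is algebraic on the normalization of every irreducible curve in $T$. A nontrivial torsor would remain nontrivial on some such curve, by Bertini's theorem. So the torsor is trivial. The section is constant in this trivialization, since any two points of $T$ are joined by a chain of irreducible curves. This proves the claim.

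By universality, the isogeny $J'\to J$ now has a section, which is impossible.
\end{proof}

\subsection{Proofs of Theorems \ref{T:SA} and \ref{T:finite}}

We use three properties of the Bloch map
\[
V_l\lambda^2:V_l\A^2(X)\longrightarrow H^3(X,\Q_l(2)),
\]
valid for all $l$. It is compatible with correspondences, and it is injective by theorems of Merkurjev--Suslin and Gros--Suwa; see \cite[\S A.4]{ACMV}. Its image is $N_l$, by a theorem of Suwa; see \cite[Prop.~D]{ACMV}.

\begin{proof}[Proof of Theorem~\ref{T:SA}]
Fix $l$, and let $D(X)$ be the $l$-primary torsion subgroup of $\ker\phi^2_X$. We must show that $D(X)=0$. By Lemma~\ref{L:div} this group is divisible.

Suppose first that $X$ has an abelian motive. By divisibility it suffices to show that $V_lD(X)=0$. Let $x\in V_lD(X)$. By \eqref{E:N} there are a family $(C,\Gamma)$ and an element $v\in V_lJ_C$ with $V_l\lambda^2(x)=\Gamma_l(v)$. Each $\Delta_*:\A^2(X)\to J_C(k)$ is regular, so it factors through $\phi^2_X$ and kills $x$. Compatibility with correspondences gives $\Delta\Gamma(v)=0$ for all $\Delta$. By Proposition~\ref{P:incidence}(2), $\Gamma_l(v)=0$. Since $V_l\lambda^2$ is injective, $x=0$.

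We turn to the general case. For a surface, $\phi^2$ is the Albanese map, which is injective on torsion by the theorem of Roitman, Bloch and Milne \cite{Bloch,Milne82}. Together with the case just treated, this gives $D(Y)=0$.

The hypothesis on zero-cycles gives a decomposition of the diagonal of $X$ \cite{BS}. Using alterations, we obtain an integer $m>0$, a morphism $g:W\to X$ with $W$ smooth and projective of dimension $\dim X-1$, and correspondences $Z_1$ and $Z_2$ such that multiplication by $m$ on $\A^2(X)$ is the sum of
\[
\A^2(X)\xrightarrow{Z_1^*}\A^1(W)\xrightarrow{g_*}\A^2(X)
\qquad\text{and}\qquad
\A^2(X)\xrightarrow{f^*}\A^2(Y)\xrightarrow{Z_2^*}\A^2(X).
\]
The map $Z_1^*$ is a regular homomorphism to the Picard variety of $W$, so it kills $D(X)$. The map $\phi^2_Y\circ f^*$ is also regular, so $f^*D(X)\subset D(Y)=0$. Thus $mD(X)=0$. As $D(X)$ is divisible, it is zero.
\end{proof}

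\begin{proof}[Proof of Theorem~\ref{T:finite}]
Let $(C,\Gamma)$ and $A\subset J_C$ be as in the proof of Theorem~\ref{T:main}. For any family $(C',\Gamma')$ containing $(C,\Gamma)$, we have $J_{C'}=A+B_{\Gamma'}$ by \eqref{E:isog}, and $w_{\Gamma'}$ kills $B_{\Gamma'}(k)$ by Proposition~\ref{P:incidence}(3). Hence $w_\Gamma:A(k)\to\A^n(X)$ is surjective.

The target of any surjective regular homomorphism is thus a quotient of $A$. So a universal regular homomorphism $\phi^n_X$ exists, and $\phi^n_X\circ w_\Gamma:A\to\Ab^n_X$ is surjective. All the maps $\Delta_*$ factor through $\phi^n_X$, and $A\cap B_\Gamma$ is finite. By Proposition~\ref{P:incidence}(1), $A\to\Ab^n_X$ is therefore an isogeny. It follows that $\ker\phi^n_X$ is finite. By Lemma~\ref{L:div} it is zero.
\end{proof}

\section{The standard assumption over imperfect fields}\label{S:imperfect}

The example is a failure of Roitman's theorem over an imperfect field. It is detected by differential forms, following the method of Bloch--Srinivas \cite{BS} as used in characteristic $p$ by Totaro \cite[Lemma~2.2]{Totaro}.

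\begin{proof}[Proof of Proposition~\ref{P:imperfect}]
Let $S\subset\mathbb P^3_\F$ be the Fermat surface of degree $p^2+1$. It is unirational \cite{SK}, its Albanese variety is zero, and it carries a nonzero regular $2$-form $\omega$. Let $E$ be a separable closure of $\F(S)$, let $\eta\in S(E)$ be the tautological point, and choose $x\in S(\F)$. The class $z=[\eta]-[x]$ belongs to $\A^2(S_E)$. The target of $\phi^2$ is the Albanese variety, which is zero. It is therefore enough to show that $z$ is a nonzero element of $p$-power order.

Since $S$ is unirational, $z$ vanishes over an algebraic closure of $E$, and hence over a finite extension of $E$. Such an extension has $p$-power degree. Taking norms shows that a power of $p$ kills $z$.

Suppose that $z=0$. Then $z$ already vanishes over a finite separable extension of $\F(S)$. So there is an \'etale morphism $f:U\to S$, with $U$ nonempty, whose graph is rationally equivalent to $U\times\{x\}$ in $U\times S$. Classes in $\CH^2(U\times S)$ act as maps $H^0(S,\Omega^2)\to H^0(U,\Omega^2)$ \cite[\S3.1]{CR}. The graph of $f$ acts as $f^*$, and $U\times\{x\}$ acts as zero. Thus $f^*\omega=0$, which is impossible because $f$ is \'etale.
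\end{proof}

\end{document}
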